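# The structure of $K_2$ of the integral group ring of an elementary abelian group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an elementary abelian $p$-group of rank $n$. For every $p$ and $n$ we determine $K_2(\mathbb Z[G])$ and the Whitehead group $\mathrm{Wh}_2(G)$ up to isomorphism, in terms of invariants of $\mathbb Z[\zeta_p]$ that do not depend on $G$. When $p$ is regular, the $p$-part is given by a closed formula. For $p=2$ the answer is
$$K_2(\mathbb Z[G])\cong(\mathbb Z/2)^{(n-1)2^n+2}\oplus\bigoplus_{d=4}^n(\mathbb Z/2^{d-3})^{\binom nd}.$$
The main step compares $p$-adic $K_3$ of $\mathbb Z_p[G]$, modulo torsion, with the cube of the augmentation ideal.

## I. Notation

Fix a prime $p$ and a primitive $p$th root of unity $\zeta$. Put $\mathcal O=\mathbb Z[\zeta]$, $\mathcal O_p=\mathbb Z_p[\zeta]$ and $\Delta=\mathbb F_p^\times=\mathrm{Gal}(\mathbb Q(\zeta)/\mathbb Q)$. Let $\omega:\mathbb F_p\to\mathbb Z_p$ be the Teichmüller lift. For a $\mathbb Z_p[\Delta]$-module $M$, the part of *weight* $d$ is the summand $M^{(d)}$ on which $\Delta$ acts by $\omega^d$. We call $d$ *admissible* if $p=2$ or if $d\not\equiv1\pmod{p-1}$. Choose a uniformizer $\varpi$ of $\mathcal O_p$ with $\varpi^{p-1}=-p$. It has weight 1.

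Let $G$ be an elementary abelian $p$-group with basis $g_1,\dots,g_n$, where $n\ge1$, and put $N=(p^n-1)/(p-1)$. The group $\Delta$ acts on $G$ by powers. Write $I=I(G)$ for the augmentation ideal of $\mathbb Z_p[G]$.

Let $C=\langle\gamma\rangle$ have order $p$, and put $\hat G=\mathrm{Hom}(G,C)$. Sending $\gamma$ to $\zeta$ identifies $I(C)$ with $\varpi\mathcal O_p$, and turns each $\chi\in\hat G$ into a ring homomorphism $\mathbb Z_p[G]\to\mathcal O_p$. Define linear forms $\lambda_g:\hat G\to\mathbb F_p$ by $\chi(g)=\gamma^{\lambda_g(\chi)}$, and put $x_i=\lambda_{g_i}$.

For $a\in\{0,\dots,p-1\}^n$ put $|a|=\sum a_i$ and $f_a=\prod\omega(x_i)^{a_i}$. These functions are a basis for the $\mathbb Z_p$-valued functions on $\hat G$, since they are a basis modulo $p$. Let $\mathcal F(M)$ be the group of $\Delta$-equivariant functions $\hat G\to M$ that vanish at the trivial character. Then
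$$\mathcal F(M)=\bigoplus_{a\ne0}f_a\,M^{(|a|)}.$$
The action of $\Delta$ on $\mathcal F(M)$ through $G$ agrees with its action on the values. Let $m(d)$ be the number of $a$ with $|a|=d$, that is, the coefficient of $t^d$ in $(1+t+\dots+t^{p-1})^n$. Put
$$e(d)=\max\left(0,\left\lfloor\frac{d-3}{p-1}\right\rfloor\right).$$

**Proposition 1.1.** *Evaluation at characters embeds $I$ in $\mathcal F(\varpi\mathcal O_p)$. Under this embedding,*
$$I^3=I\cap\mathcal F(\varpi^3\mathcal O_p)=\bigoplus_{a\neq0}f_a\,p^{e(|a|)}(\varpi^3\mathcal O_p)^{(|a|)}.$$

*Proof.* Let $z_i\in I(\langle g_i\rangle)$ correspond to $\varpi$ under $g_i\mapsto\zeta$. Then $z_i^p=-pz_i$, and $I^k$ is spanned over $\mathbb Z_p$ by the monomials in the $z_i$ of degree at least $k$. The monomials $z^a$ with $a\ne0$ and $0\le a_i\le p-1$ are a basis of $I$, and $z^a$ maps to $f_a\varpi^{|a|}$. Hence
$$I^k=\bigoplus_{a\ne0} f_a\,(\varpi^{\max(|a|,k)}\mathcal O_p)^{(|a|)}.$$
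Both equalities follow by taking $k=1$ and $k=3$. ∎

## II. Earlier Work on $K_2$ of Group Rings

For abelian $G$, the group $\mathrm{Wh}_2(G)$ is the quotient of $K_2(\mathbb Z[G])$ by the symbols $\{\pm g,\pm h\}$. Hatcher and Wagoner [8] showed that it carries the first obstruction in the pseudoisotopy problem for high-dimensional manifolds with fundamental group $G$. The problem of computing these groups for finite $G$ dates from that time.

Dunwoody [4] treated the groups of order 2 and 3. We will use the following case.

**Theorem 2.1 (see [4]).** *If $p=2$, then $K_2(\mathbb Z[C])\cong(\mathbb Z/2)^2$, with generators $\{-1,-1\}$ and $\{\gamma,-1\}$.*

For elementary abelian groups of arbitrary rank, Dennis, Keating and Stein [3] obtained lower bounds by mapping to $K_2(\mathbb F_p[G])$. Alperin, Dennis, Oliver and Stein [1] computed $SK_1(\mathbb Z[G])$, and Oliver [15] determined the continuous $K_2$ of $\mathbb Z_p[G]$ for all abelian $p$-groups. These results control the image of $K_2(\mathbb Z[G])$ in the $p$-adic group, but they say nothing about the kernel. Later work includes that of Gao and Tang [6] on particular abelian groups and that of Zhang [19] on finite quotients of $\mathbb Z[G]$. As far as we know, $K_2(\mathbb Z[G])$ has not previously been determined up to isomorphism for any elementary abelian group of rank at least 3.

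Our framework is the arithmetic square, as in the classical work on $SK_1$ described in [16]. In degree 2 it calls for precise information about $K_3(\mathbb Z_p[G])$, which we obtain from topological cyclic homology. Lück, Reich, Rognes and Varisco [13] proved that topological cyclic homology of a finite group ring is assembled from cyclic subgroups. Hesselholt and Nikolaus [10] identified the cofiber of the ordinary assembly map for a group of order $p$. Moselle [14] has used assembly maps to treat elementary abelian groups over fields of characteristic $p$.

## III. The Arithmetic Square for $\mathbb Z[G]$

Let $\mathcal K(R)$ be the $p$-completed connective $K$-theory spectrum of a ring $R$, with homotopy groups $\mathcal K_i(R)$. If $R$ is an order in a semisimple $\mathbb Q$-algebra, then $K_i(R)$ is finitely generated [12], so $\mathcal K_i(R)=K_i(R)\otimes\mathbb Z_p$. A tilde denotes the kernel of the split surjection induced by the augmentation of a group ring.

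For an order $R$, let $X(R)$ be the cofiber of $\mathcal K(R)\to\mathcal K(R\otimes\mathbb Z_p)$. Define
$$A=\pi_3X(\mathcal O),\qquad U=\mathrm{im}\bigl(\mathcal K_3(\mathcal O_p)\to A\bigr)=\mathrm{coker}\bigl(\mathcal K_3(\mathcal O)\to\mathcal K_3(\mathcal O_p)\bigr).$$
These two $\mathbb Z_p[\Delta]$-modules depend only on $p$.

**Theorem 3.1 (Mayer–Vietoris Sequence).** *There are exact sequences, natural in $G$,*
$$\widetilde{\mathcal K}_3(\mathbb Z_p[G])\xrightarrow{\rho}\mathcal F(A)\to\widetilde{\mathcal K}_2(\mathbb Z[G])\to\widetilde{\mathcal K}_2(\mathbb Z_p[G])\xrightarrow{h}\mathcal F(\pi_2X(\mathcal O)),$$
$$\widetilde{\mathcal K}_3(\mathbb Z[G];\mathbb Z/p)\to\widetilde{\mathcal K}_3(\mathbb Z_p[G];\mathbb Z/p)\to\mathcal F\bigl(\pi_3(X(\mathcal O);\mathbb Z/p)\bigr).$$
*The maps into the groups $\mathcal F(-)$ are induced by the characters of $G$.*

*Proof.* In nonconnective $K$-theory, the square formed by $R$, $R[1/p]$, $R\otimes\mathbb Z_p$ and $R\otimes\mathbb Q_p$ is homotopy cartesian, by localization and excision [17]. Passing to connective covers does not change the homotopy of the completed cofiber in degrees at least 2. So in these degrees $X(R)$ depends only on $R[1/p]$. We may therefore replace $X(\mathbb Z[G])$ by $X(\mathbb Z\times\mathcal O^N)$, where $\mathbb Z\times\mathcal O^N$ is the maximal order. Now remove the factor $\mathbb Z$ and take long exact sequences. ∎

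We write $W=\mathrm{coker}(\rho)$ and $V=\ker(h)$, so that
$$0\to W\to\widetilde{\mathcal K}_2(\mathbb Z[G])\to V\to0\tag{1}$$
is exact. The following standard facts, due to Moore, Tate, Borel, Levine and Merkurjev–Suslin, can be found in [18, Chapters III and VI].

**Theorem 3.2.**

a. *The Hilbert symbol gives $\mathcal K_2(\mathcal O_p)\cong\mu_p$. Also $\mathcal K_3(\mathcal O_p)\cong H^1(\mathbb Q_p(\zeta),\mathbb Z_p(2))$, compatibly with a surjection $\mathcal K_3(\mathcal O)\to H^1(\mathcal O[1/p],\mathbb Z_p(2))$.*

b. *For odd $p$ this surjection is bijective, and $\mathcal K_2(\mathcal O)\cong H^2(\mathcal O[1/p],\mathbb Z_p(2))$. The rank of $\mathcal K_3(\mathcal O)^{(d)}$ is 1 for odd $d$ and 0 for even $d$.*

c. *For $p=2$, the group $\mathcal K_3(\mathbb Z)$ is finite and $\mathcal K_2(\mathbb Z)\to\mathcal K_2(\mathbb Z_2)$ is bijective.*

**Proposition 3.3.**

a. *$\mathcal K_3(\mathcal O_p)\otimes\mathbb Q$ is the regular representation of $\Delta$ over $\mathbb Q_p$, and the torsion of $\mathcal K_3(\mathcal O_p)$ maps to zero in $A$.*

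b. *If $p=2$, then $A=U\cong\mathbb Z_2$ and $\pi_2X(\mathcal O)=0$.*

c. *If $p$ is odd, then $A^{(1)}=0$, $A/U\cong\mathcal K_2(\mathcal O)$, and $\mathcal K_2(\mathcal O_p)$ injects into $\pi_2X(\mathcal O)$. For even $d$ we have $U^{(d)}\cong\mathbb Z_p$.*

d. *If $p$ is odd and regular, then $A=U$, and $A^{(d)}=0$ for odd $d$.*

*Proof.* The first assertion of (a) is the local Euler characteristic formula. The torsion subgroup is $H^0(\mathbb Q_p(\zeta),\mathbb Q_p/\mathbb Z_p(2))$. It equals the corresponding global group because $p$ is totally ramified in $\mathbb Q(\mu_{p^\infty})$, so it comes from $\mathcal K_3(\mathcal O)$. Part (b) follows from (a), Theorem 3.2c and the injectivity of $\mathbb Z^\times\to\mathbb Z_2^\times$.

Let $p$ be odd. The local torsion has weight 2, so $\mathcal K_3(\mathcal O_p)^{(d)}\cong\mathbb Z_p$ for odd $d$. We have
$$H^i(\mathcal O[1/p],\mu_p^{\otimes2})^{(1)}\cong H^i(\mathbb Z[1/p],\mu_p).$$
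For $i=2$ this vanishes, so $\mathcal K_2(\mathcal O)^{(1)}=0$. For $i=1$ it is then $\mathcal K_3(\mathcal O)^{(1)}/p$, and it is generated by the class of $p$. Since $p$ is not a $p$th power in $\mathbb Q_p$, the group $\mathcal K_3(\mathcal O)^{(1)}$ maps onto $\mathcal K_3(\mathcal O_p)^{(1)}$. Thus $A^{(1)}=0$. The map $\mathcal K_2(\mathcal O)\to\mu_p$ is zero because $\mu_p$ has weight 1, which gives the next two assertions of (c). The last follows from (a) and Theorem 3.2b.

If $p$ is regular, then $H^2(\mathcal O[1/p],\mu_p)=0$, so $\mathcal K_2(\mathcal O)=0$. Moreover $H^1(\mathcal O[1/p],\mu_p)$ injects into $H^1(\mathbb Q_p(\zeta),\mu_p)$, since a class in the kernel defines an unramified extension. Hence $\mathcal K_3(\mathcal O)/p$ injects into $\mathcal K_3(\mathcal O_p)/p$. In an odd weight the source is nonzero and the target has order $p$. This proves (d). ∎

**Proposition 3.4.** *Take $G=C$, so that $\mathcal F(A)=A$.*

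a. *The map $\widetilde{\mathcal K}_3(\mathbb Z_p[C])\to\mathcal K_3(\mathcal O_p)$ has finite cokernel, and the image of $\rho$ is $U$.*

b. *For odd $p$, the group $\widetilde{\mathcal K}_2(\mathbb Z_p[C])$ is entirely of weight 1. For $p=2$ it has order 2 and is generated by $\{\gamma,-1\}$.*

*Proof.* Let $J$ be the ideal generated by the sum of the elements of $C$. Then $I\cap J=0$ and $\mathbb Z_p[C]/(I+J)=\mathbb F_p$. By the theorem of Guin-Waléry–Loday [7] and Keune [11], the birelative groups $K_i(\mathbb Z_p[C];I,J)$ vanish for $i\le1$, and for $i=2$ one obtains $I/I^2\otimes J/J^2$. This group has order $p$ and weight 1. Since $\mathcal K_i(\mathbb F_p)=0$ for $i>0$, there is an exact sequence
$$\widetilde{\mathcal K}_3(\mathbb Z_p[C])\to\mathcal K_3(\mathcal O_p)\to\mu_p\to\widetilde{\mathcal K}_2(\mathbb Z_p[C])\to\mu_p.$$
This gives the finiteness. As $A^{(1)}=0$ for odd $p$, it gives everything else in that case.

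For $p=2$, Theorems 2.1 and 3.1 and Proposition 3.3b give an exact sequence
$$\widetilde{\mathcal K}_3(\mathbb Z_2[C])\to A\to\mathbb Z/2\to\widetilde{\mathcal K}_2(\mathbb Z_2[C])\to0.$$
The generator $\{\gamma,-1\}$ of $\mathbb Z/2$ has nonzero image, because the nontrivial character sends it to $\{-1,-1\}\in\mathcal K_2(\mathbb Z_2)$. Both assertions follow. ∎

## IV. Statements of Results

Put
$$r=\begin{cases}(n-1)2^n+1&\text{if }p=2,\\[2pt] (n-1)p^n+1-\binom{n+p-1}{p}&\text{if }p\text{ is odd.}\end{cases}$$
Recall that $K_2(\mathbb Z[G])=\mathbb Z/2\oplus\widetilde K_2(\mathbb Z[G])$.

**Theorem 4.1.** *Let $p$ be any prime, and let $G$ be an elementary abelian $p$-group of rank $n\ge1$.*

a. *The $p$-part of $\widetilde K_2(\mathbb Z[G])$ is isomorphic to $(\mathbb Z/p)^r\oplus W$. The kernel $W$ of its map to $\mathcal K_2(\mathbb Z_p[G])$ is given by*
$$W\cong\bigoplus_{d=1}^{n(p-1)}\left(A^{(d)}/p^{e(d)}U^{(d)}\right)^{m(d)}.$$

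b. *For a prime $\ell\ne p$, the $\ell$-part of $\widetilde K_2(\mathbb Z[G])$ is the sum of $N$ copies of the $\ell$-part of the relative group $K_2(\mathcal O,(1-\zeta))$.*

c. *The group $\mathrm{Wh}_2(G)$ has the same description as $\widetilde K_2(\mathbb Z[G])$, with $r$ lowered by $\binom{n+1}2$ if $p=2$, and by $\binom n2$ if $p$ is odd.*

Combining this with Proposition 3.3, and with Theorem 2.1 for the odd part when $p=2$, gives closed formulas.

**Corollary 4.2.** *If $p=2$, then*
$$K_2(\mathbb Z[G])\cong(\mathbb Z/2)^{(n-1)2^n+2}\oplus\bigoplus_{d=4}^n(\mathbb Z/2^{d-3})^{\binom nd},$$
$$\mathrm{Wh}_2(G)\cong(\mathbb Z/2)^{(n-1)(2^n-1)-\binom n2}\oplus\bigoplus_{d=4}^n(\mathbb Z/2^{d-3})^{\binom nd}.$$

**Corollary 4.3.** *If $p$ is odd and regular, then*
$$K_2(\mathbb Z[G])\otimes\mathbb Z_p\cong(\mathbb Z/p)^r\oplus\bigoplus_{\substack{p+3\le d\le n(p-1)\\ d\text{ even}}}\left(\mathbb Z/p^{\lfloor(d-3)/(p-1)\rfloor}\right)^{m(d)}.$$

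**Remark 4.4.** For $p=2$ and $n=2,3,4,5$, the group $K_2(\mathbb Z[G])$ is respectively
$$(\mathbb Z/2)^6,\qquad(\mathbb Z/2)^{18},\qquad(\mathbb Z/2)^{51},\qquad(\mathbb Z/2)^{135}\oplus\mathbb Z/4.$$
For odd regular $p$ and $n=2$, the $p$-part is elementary abelian of rank $p(p-1)+(p-3)^2/4$.

**Remark 4.5.** The summand $W$ dies in $K_2$ of every finite quotient of $\mathbb Z[G]$, so lower bounds obtained from such quotients cannot detect it. If $p=2$ or $p$ is regular, then $W$ vanishes exactly when $n\le3$ for $p=2$, when $n\le2$ for $p=3$, and when $n=1$ for $p\ge5$. For every $p$, the exponent of $W$ tends to infinity with $n$.

## V. A Formula for $\widetilde{\mathcal K}_3(\mathbb Z_p[G])$ Modulo Torsion

Throughout this section $TC$ and $THH$ are $p$-completed. Put $T=TC(\mathbb Z_p)$, and let $Y(G)$ be the cofiber of the assembly map $BG_+\wedge T\to TC(\mathbb Z_p[G])$.

**Theorem 5.1.**

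a. *(Hesselholt–Madsen [9]) The cyclotomic trace gives $\mathcal K_i(\mathbb Z_p[G])\cong\pi_iTC(\mathbb Z_p[G])$ for $i\ge0$, and likewise for $\mathbb Z_p$. Also $\pi_{-1}T\cong\mathbb Z_p$, and $\pi_iT=0$ for $i<-1$.*

b. *(Hesselholt–Nikolaus [10]) $Y(C)$ is a sum of $p-1$ copies of $\Sigma\,THH(\mathbb Z_p)_{h\mathbb T'}$, where $\mathbb T'$ is the $p$-fold covering group of the circle.*

Fix a generator $\nu$ of $\pi_{-1}T$. Write $Y_i(G)=\pi_iY(G)$ and $B_i(G)=\pi_i(BG\wedge T)$. The groups $B_i(G)$ are finite, and there is a natural exact sequence
$$\cdots\to B_i(G)\to\widetilde{\mathcal K}_i(\mathbb Z_p[G])\to Y_i(G)\xrightarrow{\partial}B_{i-1}(G)\to\cdots\to Y_1(G)\xrightarrow{\partial}B_0(G)\to0.\tag{2}$$
It ends in zero because $\mathbb Z_p[G]$ is local.

Since $G$ is abelian, the assembly map and the trace are multiplicative. The maps in (2) therefore commute, up to sign, with multiplication by the classes $[g]\in\pi_1^s(BG)=G$. On $K$-groups, $[g]\cdot u$ is the symbol $\{g,u\}$ up to sign. The map $g\mapsto[g]\nu$ identifies $G$ with $B_0(G)$.

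The homotopy groups of $THH(\mathbb Z_p)$ in degrees $0,1,2$ are $\mathbb Z_p,0,0$. The homotopy orbit spectral sequence shows that $Y(C)$ is connected, with
$$Y_1(C)\cong\mathbb Z_p^{p-1},\qquad Y_2(C)=0,\qquad Y_3(C)\cong\mathbb Z_p^{p-1}.\tag{3}$$

**Lemma 5.2.** *For each subgroup $D\subset G$ of order $p$, choose a complement $H_D$. Multiplication gives an equivalence*
$$\bigvee_D(BH_D)_+\wedge Y(D)\simeq Y(G).$$
*In particular, $Y_3(G)/\text{torsion}=\bigoplus_DY_3(D)$ and $Y_2(G)=\bigoplus_DH_D\otimes Y_1(D)$.*

*Proof.* Let $Z(G)$ be the cofiber of the map of cyclotomic spectra $BG_+\wedge THH(\mathbb Z_p)\to THH(\mathbb Z_p[G])$. The target is $(LBG)_+\wedge THH(\mathbb Z_p)$, where the free loop space $LBG$ is a disjoint union of copies of $BG$ indexed by $G$. The map is the inclusion of the copy indexed by 1.

The underlying spectrum of $Z(G)$ thus has one summand for each $g\ne1$. The cyclotomic map $(BH_D)_+\wedge Z(D)\to Z(G)$ is an equivalence onto the summands with $g\in D$. So the sum of these maps over $D$ is an equivalence.

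Now apply $TC$, which commutes up to $p$-completion with colimits of connective cyclotomic spectra [2]. No further completion is needed, since $BH_D$ has finite type and $Y(D)$ is bounded below. The last assertions follow from (3). ∎

By (2), (3) and Propositions 3.3a and 3.4a, $Y_3(C)\otimes\mathbb Q$ is the regular representation of $\Delta$. As $\mathbb Z_p[\Delta]$ is a product of copies of $\mathbb Z_p$, the module $Y_3(C)$ is free of rank one over it. Choose a generator $y$.

For $g\in G$, let $y_g\in Y_3(G)$ be the image of $y$ under the homomorphism $\gamma\mapsto g$. In particular $y_1=0$. By Lemma 5.2, the rule $y_g\mapsto g-1$ defines an isomorphism
$$Y_3(G)/\text{torsion}\cong I(G),$$
natural for all homomorphisms of elementary abelian $p$-groups. Let $L(G)\subset I(G)$ be the image of $\widetilde{\mathcal K}_3(\mathbb Z_p[G])$. By (2), it is the quotient of that group by its torsion.

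**Lemma 5.3.** *$I^3\subset L(G)$.*

*Proof.* The ideal $I^3$ is spanned over $\mathbb Z_p$ by products of three elements of the form $g-1$. By naturality we may take $n=3$ and consider $(g_1-1)(g_2-1)(g_3-1)$. This element lifts to
$$w=y_{g_1g_2g_3}-y_{g_1g_2}-y_{g_1g_3}-y_{g_2g_3}+y_{g_1}+y_{g_2}+y_{g_3}.$$
Each of the three projections $G\to G/\langle g_i\rangle$ kills $w$, and hence kills $\partial w$.

By the stable splitting of a product, the common kernel of these projections on $B_2(G)$ is $\pi_2(BC\wedge BC\wedge BC\wedge T)$. This is the lowest homotopy group of that spectrum, so it is cyclic with generator $[g_1][g_2][g_3]\nu$.

By (2), $[g_3]\nu=\partial v$ for some $v\in Y_1(G)$. Hence $w-c[g_1][g_2]v$ lies in the kernel of $\partial$ for some integer $c$. The correction term is killed by $p$, so the class of $w$ modulo torsion lies in $L(G)$. ∎

**Lemma 5.4.** *In every admissible weight, $L(C)=I(C)^3$. The element $\partial y$ has nonzero image under the edge map $B_2(C)\to H_3(C;\pi_{-1}T)$.*

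*Proof.* As $Y_3(C)$ is torsion-free, $\partial$ identifies $I(C)/L(C)$ with the kernel of $B_2(C)\to\widetilde{\mathcal K}_2(\mathbb Z_p[C])$.

Two terms of the Atiyah–Hirzebruch spectral sequence contribute to $B_2(C)$. One is $H_1(C;\pi_1T)$, of weight 1. The other is $H_3(C;\pi_{-1}T)$, of order $p$ and weight 2. The only differential that could leave the second term lands in $H_1(C;\pi_0T)$. It is zero because $\gamma$ is nontrivial in $\mathcal K_1(\mathbb Z_p[C])$.

Suppose that $p$ is odd. Then $B_2(C)^{(2)}$ has order $p$ and is detected by the edge map. It dies in $\widetilde{\mathcal K}_2(\mathbb Z_p[C])$ by Proposition 3.4b. The module $I(C)/I(C)^3$ consists of one group of order $p$ in each of the weights 1 and 2. Both assertions now follow from Lemma 5.3.

Suppose that $p=2$. Then $H_1(C;\pi_1T)=\mathbb Z_2^\times/(\mathbb Z_2^\times)^2$ has order 4. It could receive differentials only from $H_4(C;\pi_{-1}T)$, which is zero, and from $H_3(C;\pi_0T)$. The generator of the latter is represented by the framed manifold $\mathbb{RP}^3$, so it comes from the sphere spectrum and is a permanent cycle. Thus $B_2(C)$ has order 8.

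By Proposition 3.4b, $L(C)$ has index at least 4 in $I(C)\cong\mathbb Z_2$. Since $I(C)^3=4I(C)$, Lemma 5.3 gives equality. Finally, $\partial y$ has order 4, so it cannot lie in $H_1(C;\pi_1T)$, which has exponent 2. ∎

**Proposition 5.5.** *In every admissible weight, $L(G)=I^3$.*

*Proof.* One inclusion is Lemma 5.3. Let $x\in L(G)$ have admissible weight. By naturality and Lemma 5.4, $\chi(x)\in\varpi^3\mathcal O_p$ for every $\chi$. Then $x\in I^3$ by Proposition 1.1. ∎

**Corollary 5.6.** *The image of $\rho$ is $\bigoplus_{a\ne0}f_a\,p^{e(|a|)}U^{(|a|)}$.*

*Proof.* By Proposition 3.3a, $\rho$ kills torsion, so it is defined on $L(G)$. For $G=C$ it is a $\Delta$-equivariant map $t:L(C)\to A$, whose image is $U$ by Proposition 3.4a. For general $G$, naturality gives $\rho(x)(\chi)=t(\chi(x))$.

Only admissible weights occur in $A$. Hence Proposition 5.5 gives $t(\varpi^3\mathcal O_p)=U$ and $\rho(L(G))=\rho(I^3)$. Now apply $t$ to the formula in Proposition 1.1. ∎

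## VI. Generators and Ranks of the Local $K$-groups

The next proposition is a case of Oliver's results [15]. We derive it from (2) in the form that we need.

**Proposition 6.1.** *The group $\widetilde{\mathcal K}_2(\mathbb Z_p[G])$ is generated by the symbols $\{g,u\}$ with $g\in G$ and $u\in\mathbb Z_p[G]^\times$. It is elementary abelian of rank $(n-1)p^n+1$. Put $c=-1$ if $p=2$, and $c=1+p$ otherwise. Then the symbols $\{g_i,c\}$, together with the $\{g_i,g_j\}$ for $i<j$, are independent.*

*Proof.* The symbols $\{g_i,g_j\}$ are detected by $d\log\wedge\, d\log$ in $\Omega^2_{\mathbb F_p[G]}$, which kills the $\{g_i,c\}$. The latter are detected by characters and the Hilbert symbol, since $(\zeta,c)\ne1$. This proves independence.

We claim that these symbols generate the image of $B_2(G)$. Three terms contribute to $B_2(G)$.

* The term $H_1(G;\pi_1T)$ gives symbols $\{g,u\}$ with $u\in\mathbb Z_p^\times$. These lie in the span of the $\{g_i,c\}$. For $p=2$ this uses Proposition 3.4b.
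* The term $H_2(G;\pi_0T)=\Lambda^2G$ is represented by the products $[g_i][g_j]$.
* By the Künneth formula, $H_3(G;\pi_{-1}T)$ is generated by triple Pontryagin products and by the images of $H_3(C)$ under maps $C\to G$. The Tor term for a pair $g_i,g_j$ is reached through the subgroup $\langle g_ig_j\rangle$. By Lemma 5.4, these generators are represented by the elements $[g_i][g_j][g_k]\nu$ and $\partial y_g$. All of them lie in the image of $\partial$.

This proves the claim. So the image of $B_2(G)$ has rank $n+\binom n2$.

Let $S$ be the subgroup generated by all the $\{g,u\}$, and let $\bar S$ be its image in $Y_2(G)$. The product $G\otimes Y_1(G)\to Y_2(G)$ is surjective by Lemma 5.2. By (2), the quotient of $Y_1(G)$ by the image of the units is $B_0(G)=G$. Hence $Y_2(G)/\bar S$ is a quotient of $G\otimes G$. Since $Y_2(\langle g\rangle)=0$, each $g\otimes g$ maps to zero, so it is a quotient of $\Lambda^2G$.

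On the other hand, $\partial Y_2(G)$ contains all the elements $[g][g']\nu$, and so maps onto $H_2(G;\pi_{-1}T)=\Lambda^2G$. As $\partial\bar S=0$, we conclude that $\bar S=\ker(\partial)$ and that $\bar S$ has index $p^{\binom n2}$ in $Y_2(G)$.

It follows that $S$ is the whole group, which is therefore killed by $p$. By Lemma 5.2, $Y_2(G)$ has rank $(n-1)(p^n-1)$. The rank of $S$ is thus $(n-1)(p^n-1)+n=(n-1)p^n+1$. ∎

A function from $\hat G$ to an $\mathbb F_p$-vector space is uniquely a polynomial in the $x_i$ with all exponents less than $p$. Its *degree* is the total degree of this polynomial. The degree is at most $k$ exactly when all $(k+1)$-fold differences of the function vanish.

**Lemma 6.2.** *For $u\in\mathbb Z_p[G]^\times$, the function $\chi\mapsto\chi(u)\in\mathcal O_p^\times/(\mathcal O_p^\times)^p$ has degree at most $p$.*

*Proof.* For $\psi\in\hat G$, let $\sigma_\psi$ be the $\mathcal O_p$-algebra automorphism of $\mathcal O_p[G]$ with $\sigma_\psi(g)=\zeta^{\lambda_g(\psi)}g$. Taking a difference in the direction $\psi$ replaces a unit $v$ by $\sigma_\psi(v)/v$.

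Since $\sigma_\psi$ is the identity modulo $\varpi$, this operation takes a unit congruent to 1 modulo $\varpi^k$ to one congruent to 1 modulo $\varpi^{k+1}$, for every $k\ge0$. So the $(p+1)$-fold differences take values in $1+\varpi^{p+1}\mathcal O_p$. Every element of this group is a $p$th power. ∎

For odd $p$, the following is in substance the computation of $SK_1(\mathbb Z[G])$ in [1].

**Proposition 6.3.** *$V\cong(\mathbb Z/p)^r$.*

*Proof.* If $p=2$, then $h=0$ by Proposition 3.3b, and Proposition 6.1 applies.

Let $p$ be odd. By Proposition 3.3c, $V$ is the kernel of the map to $\mathcal F(\mu_p)$ given by Hilbert symbols. Identify $\mu_p$ with $\mathbb F_p$. The symbol $\{g,u\}$ maps to the function $\lambda_g(\chi)\cdot(\zeta,\chi(u))$, which has degree at most $p+1$ by Lemma 6.2. Equivariance allows only monomials of degree congruent to 1 modulo $p-1$, hence only those of degree 1 or $p$. Since $x_i^p=x_i$ as functions, these span a space of dimension $\binom{n+p-1}p$.

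Conversely, we have the Artin–Hasse formula $(\zeta,v)=\pm(\mathrm{Norm}(v)-1)/p$ for principal units $v$. If $|b|=p-1$, then $\chi(1+z^b)=1-pf_b(\chi)$. So $\{g_i,1+z^b\}$ maps to $\pm x_ix^b$, and these functions span the space just described. Subtract its dimension from the rank in Proposition 6.1. ∎

## VII. Proof of the Structure Theorem

Corollary 5.6 gives the formula for $W$, and Proposition 6.3 gives $V$. For Theorem 4.1a, it remains to solve the extension problem.

**Proposition 7.1.** *The sequence* (1) *splits.*

*Proof.* As $V$ is an $\mathbb F_p$-vector space, it suffices to lift each $x\in V^{(j)}$ to an element killed by $p$. If $j$ is not admissible, then $W^{(j)}=0$ and there is nothing to prove. So assume that $j$ is admissible.

Choose $\beta\in\pi_2^s(BC;\mathbb Z/p)$ with Bockstein $[\gamma]$, and let $\beta_g$ be its image under $\gamma\mapsto g$. Then $\chi_*\beta_g=\lambda_g(\chi)\beta$, where $\lambda_g(\chi)$ is taken in $\{0,\dots,p-1\}$. This is clear for $p=2$. For odd $p$ it holds because the Bockstein is an isomorphism.

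By Proposition 6.1, we may write $x=\sum_k[s_k]u_k$ with $s_k\in G$ and $u_k\in\mathbb Z_p[G]^\times$. Let $\xi$ be the weight $j$ component of
$$\sum_k\beta_{s_k}u_k\in\widetilde{\mathcal K}_3(\mathbb Z_p[G];\mathbb Z/p).$$
The Bockstein of $\xi$ is $x$.

Let $\bar U$ be the image of $U$ in $A/pA\subset\pi_3(X(\mathcal O);\mathbb Z/p)$. For $v\in\mathcal O_p^\times$, take the weight $j$ component of $\beta v\in\mathcal K_3(\mathcal O_p;\mathbb Z/p)$, and let $\varphi(v)$ be its image in $\pi_3(X(\mathcal O);\mathbb Z/p)$. The homomorphism $\varphi$ takes values in $\bar U$. For $p=2$ this holds because $\bar U$ is the whole group, by Proposition 3.3b. For odd $p$ it holds because $\mathcal K_2(\mathcal O_p)^{(j)}=0$, so that $\mathcal K_3(\mathcal O_p;\mathbb Z/p)^{(j)}=\mathcal K_3(\mathcal O_p)^{(j)}/p$. In particular, $\varphi$ kills $p$th powers.

In the second sequence of Theorem 3.1, the class $\xi$ maps to the function
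$$\chi\longmapsto\sum_k\lambda_{s_k}(\chi)\,\varphi(\chi(u_k)).$$
By Lemma 6.2 this function has degree at most $p+1$. It therefore lies in
$$\bigoplus_{0<|a|\le p+1}f_a\,\bar U^{(|a|)}.$$
But $e(d)=0$ for $d\le p+1$. So by Corollary 5.6, the function is the reduction of $\rho(\eta)$ for some $\eta\in\widetilde{\mathcal K}_3(\mathbb Z_p[G])$.

Subtract the reduction of $\eta$ from $\xi$. This does not change the Bockstein, and by Theorem 3.1 the difference comes from $\widetilde{\mathcal K}_3(\mathbb Z[G];\mathbb Z/p)$. The Bockstein of a preimage is an element of $\widetilde{\mathcal K}_2(\mathbb Z[G])$ that is killed by $p$ and maps to $x$. ∎

This proves part (a) of Theorem 4.1.

For part (b), use the square in the proof of Theorem 3.1, but complete the spectra at $\ell$. By Gabber's rigidity theorem [5], the $\ell$-adic $K$-theory of each of $\mathbb Z_p$, $\mathbb Z_p[G]$ and $\mathcal O_p$ is that of its residue field $\mathbb F_p$. The reduced local terms therefore vanish. Hence $\widetilde K_2(\mathbb Z[G])\otimes\mathbb Z_\ell$ is the sum of $N$ copies of $\pi_3$ of the $\ell$-completed cofiber of $K(\mathcal O)\to K(\mathbb F_p)$. That group is $K_2(\mathcal O,(1-\zeta))\otimes\mathbb Z_\ell$.

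For part (c), the symbols $\{\pm g,\pm g'\}$ generate $K_2(\mathbb Z)\oplus P$. Here $P$ is generated by the $\{g_i,g_j\}$ with $i<j$, together with the $\{g_i,-1\}$ when $p=2$. The group $P$ is killed by $p$. By Proposition 6.1 it injects into $V$, and its rank is $\binom{n+1}2$ for $p=2$ and $\binom n2$ for odd $p$.

Extend a basis of the image of $P$ to a basis of $V$, and lift the new basis vectors by Proposition 7.1. This produces an elementary abelian complement to $W$ that contains $P$. Dividing by $P$ lowers $r$ by the rank of $P$ and leaves the other summands unchanged. This completes the proof of Theorem 4.1. ∎
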